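\documentclass[preprint,10pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\AL}{\mathcal{A}_{\mathcal{L}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Pj}{\mathcal{P}^{\mathbf{j}}}
\newcommand{\lP}{\underline{P}}
\newcommand{\lPj}{\underline{P}^{\mathbf{j}}}
\newcommand{\uPj}{\overline{P}^{\mathbf{j}}}
\newcommand{\Lj}{L^{\mathbf{j}}}
\newcommand{\Uj}{U^{\mathbf{j}}}
\newcommand{\Pd}{P^{\mathbf{d}}}
\newcommand{\Qfd}{\mathcal{Q}^{\mathbf{fd}}}
\newcommand{\lQ}{\underline{Q}^{\mathbf{fd}}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the envelope formula for the extensions of a strategy and a prior probability}
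\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petturiti and Vantaggi expressed in closed form the envelopes of the full conditional probabilities that extend a strategy and a finitely additive prior. Their theorem is proved here directly from the axioms, in full generality, by exhibiting an extension that attains each bound. The formula itself becomes simpler, because the two ratios whose minimum it takes are always equal. The same construction yields the envelopes of the fully disintegrable extensions.
\end{abstract}

\end{frontmatter}

\section{Introduction}
This paper gives a short, self-contained proof of the formula of Petturiti and Vantaggi \cite[Theorem~3]{pv} for the lower envelope of the full conditional probabilities extending a {\it strategy} $\sigma$ and a {\it prior probability} $\pi$. Dubins \cite{dubins} had shown that such extensions exist. The formula tells which bounds they impose on an arbitrary conditional event $F|K$, even when $K$ can have probability zero.

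The proof in \cite{pv} starts from Dubins' theorem and from the extension theorem for coherent conditional probabilities. It reduces the question to finite subfamilies of the assessment and, for null $K$, analyses case by case a linear program from \cite{cs}. None of these tools is needed below. We write down a list of at most three probabilities, and condition on $K$ the first one that gives $K$ positive mass. The head of the list is a limit of finite mixtures, chosen to make $F\cap K$ as unlikely and $F^c\cap K$ as likely as possible {\it at the same time}. That no extension does better follows from the product rule. The only results taken for granted are Tychonoff's theorem and the well-ordering theorem. The existence of extensions and the formula for the lower joint probability \cite[Theorem~2]{pv} are proved along the way.

The ingredients are classical. Conditioning by means of an ordered family of measures goes back to R\'enyi \cite{renyi} and Krauss \cite{krauss}; see also \cite{spohn}, and \cite{halpern}, where a list is completed by well-ordered point masses. Moving the mass of each block to a least favourable point is the usual way to attain inner measures and belief functions \cite{lm,dempster}, and attainment along a chain is familiar for $2$-monotone capacities \cite{denneberg}. The ratio obtained for non-null $K$ is the conditioning rule of \cite{dempster,fh,jaffray}, while the sums over finite partitions come from \cite{pv}. Related envelopes are computed in \cite{cpv}, for imprecise priors on finite spaces, and in \cite{pv-multi}, for multivalued mappings. What is added here is the observation that these devices suffice for the whole theorem. They also supply a step missing from its original proof (Remark~\ref{rem:gap}) and correct the companion formula \cite[Theorem~6]{pv}. All numbers and comments concerning \cite{pv} refer to its arXiv version; the proofs in the journal version have not been compared.

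Section~\ref{sec:prelim} fixes the terminology and Section~\ref{sec:main} states the main theorem, whose entire proof is in \ref{app:main}. Section~\ref{sec:fd}, with its proof in \ref{app:fd}, is a further application on which the main theorem does not depend.

\section{Preliminaries}
\label{sec:prelim}
Let $\A$ be an algebra of subsets of a non-empty set $\Omega$, and put $\A^0=\A\setminus\{\emptyset\}$. {\it Probabilities} are only required to be finitely additive. A probability $m$ {\it charges} $K$ if $m(K)>0$, and then $m(F|K)=m(F\cap K)/m(K)$. The point mass at $\omega$ is denoted by $\delta_\omega$.

The probabilities on $\A$ form a closed subset of $[0,1]^{\A}$. By Tychonoff's theorem every net of probabilities therefore has a cluster point, which inherits each closed condition that the net eventually satisfies.

A {\it full conditional probability} on $\A$ is a map $Q:\A\times\A^0\to[0,1]$ such that, for $A,F\in\A$ and $H\in\A^0$:
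\begin{description}
\item[(C1)] $Q(F|H)=Q(F\cap H|H)$;
\item[(C2)] $Q(\cdot|H)$ is a probability on $\A$;
\item[(C3)] $Q(A\cap F|H)=Q(A|H)\,Q(F|A\cap H)$ whenever $A\cap H\neq\emptyset$.
\end{description}
In particular, if $K_1,\dots,K_n\in\A^0$ partition $K$, then
\begin{equation}
\label{eq:total}
Q(F|K)=\sum_{l=1}^n Q(K_l|K)\,Q(F|K_l),\qquad \sum_{l=1}^n Q(K_l|K)=1.
\end{equation}

\section{Coherent extensions of a strategy and a prior}
\label{sec:main}
Fix a partition $\cL=\{H_i\}_{i\in I}$ of $\Omega$, of any cardinality, into non-empty {\it cells}. Fix also an algebra $\AL\subseteq\A$ that contains the cells and consists of unions of cells. A {\it prior} is a probability $\pi$ on $\AL$. A {\it strategy} is a family of probabilities $\sigma_i=\sigma(\cdot|H_i)$ on $\A$ with $\sigma_i(H_i)=1$. No measurability in $i$ is assumed.

Let $\cP$ be the set of full conditional probabilities $Q$ on $\A$ such that $Q(\cdot|\Omega)=\pi$ on $\AL$ and $Q(\cdot|H_i)=\sigma_i$ for all $i$. Let $\Pj=\{Q(\cdot|\Omega):Q\in\cP\}$ be the set of {\it joint probabilities}. We write $\lP$ for the pointwise infimum of $\cP$, and $\lPj,\uPj$ for the pointwise infimum and supremum of $\Pj$. Upper envelopes follow from lower ones by complementation.

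This covers the setting of \cite{pv}. There $\A$ is a subalgebra of a complete atomic Boolean algebra, so each event can be identified with the set of atoms below it. There, too, joint probabilities are defined through coherence, which gives the same set $\Pj$, since the coherent assessments are exactly the restrictions of full conditional probabilities \cite{regazzini}. This fact serves only to match the terminology.

For a finite partition $\cT\subseteq\AL$ of $\Omega$ into non-empty {\it blocks}, and $A\in\A$, put
$$
\ell_\cT(A)=\sum_{H_i\in\cT}\pi(H_i)\,\sigma_i(A)+\sum_{B\in\cT\setminus\cL,\ B\subseteq A}\pi(B).
$$
The formula in the next result is Theorem~2 of \cite{pv}. The second assertion is what makes conditioning easy.

\begin{theorem}
\label{th:joint}
The set $\cP$ is non-empty, and $\lPj(A)=\sup_\cT\ell_\cT(A)$ for all $A\in\A$. Moreover, given $A_1\subseteq A_2$ in $\A$, a single $P\in\Pj$ satisfies both $P(A_1)=\lPj(A_1)$ and $P(A_2)=\lPj(A_2)$.
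\end{theorem}

Clearly $\lP(F|K)=1$ if $K\subseteq F$. For any other $F|K\in\A\times\A^0$ define
\begin{equation}
\label{eq:J}
J=\{i\in I: H_i\cap F^c\cap K\neq\emptyset\},\qquad r_i=\frac{\sigma_i(F\cap K)}{\sigma_i(K)},
\end{equation}
with the convention $0/0=0$. Note that $J\neq\emptyset$.

\begin{theorem}
\label{th:main}
Let $F|K\in\A\times\A^0$ with $K\not\subseteq F$. The value $\lP(F|K)$ is attained in $\cP$, and:
\begin{itemize}
\item[(i)] if $\lPj(K)>0$, then
$$
\lP(F|K)=\frac{\lPj(F\cap K)}{\lPj(F\cap K)+\uPj(F^c\cap K)};
$$
\item[(ii)] if $\lPj(K)=0$, then $\lP(F|K)=\min_{i\in J}r_i$ when $J$ is finite, and $\lP(F|K)=0$ when $J$ is infinite.
\end{itemize}
\end{theorem}

The original formulation involves the quantities
\begin{align*}
\Lj(F,K)&=\min\{P(F\cap K):P\in\Pj,\ P(F^c\cap K)=\uPj(F^c\cap K)\},\\
\Uj(F^c,K)&=\max\{P(F^c\cap K):P\in\Pj,\ P(F\cap K)=\lPj(F\cap K)\},
\end{align*}
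and the index sets $I_2=\{i\in J:H_i\cap F\cap K\neq\emptyset\}$ and $I_3=J\setminus I_2$.

\begin{corollary}[{\cite[Theorem~3]{pv}}]
\label{cor:pv}
Let $F|K\in\A\times\A^0$ with $K\not\subseteq F$. If $\lPj(K)>0$, then
$$
\lP(F|K)=\min\left\{\frac{\lPj(F\cap K)}{\lPj(F\cap K)+\Uj(F^c,K)},\ \frac{\Lj(F,K)}{\Lj(F,K)+\uPj(F^c\cap K)}\right\}.
$$
If $\lPj(K)=0$, then $\lP(F|K)=\min_{i\in I_2}r_i$ provided that $I_2$ is finite and non-empty, $I_3=\emptyset$, and $\sigma_i(K)>0$ for all $i\in I_2$; otherwise $\lP(F|K)=0$.
\end{corollary}

\begin{remark}
\label{rem:gap}
In \cite{pv} the minimum of two ratios is deduced from the monotonicity of $x/(x+y)$ in each variable. Monotonicity alone is not enough. On the triangle with vertices $(0.1,0.1)$, $(0.2,0.4)$, $(0.5,0.5)$, the leftmost point and the highest point both give $1/2$, whereas the remaining vertex gives $1/3$. The formula is nevertheless true because, by Theorem~\ref{th:joint}, the set of pairs $(P(F\cap K),P(F^c\cap K))$ with $P\in\Pj$ has a point that is both leftmost and highest.
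\end{remark}

\section{Fully disintegrable extensions}
\label{sec:fd}
In this section only, assume as in \cite[Section~4]{pv} that each function $X:H_i\mapsto\sigma_i(A)$, $A\in\A$, is {\it $\AL$-continuous}: for all real $t$ and all $\epsilon>0$, some $B\in\AL$ satisfies $(X\ge t+\epsilon)\subseteq B\subseteq(X\ge t)$. Call a probability $m$ on $\A$ {\it disintegrable} if
$$
m(A)=\int\sigma_i(A)\,m(\mathrm{d}H_i)\qquad\mbox{for all }A\in\A,
$$
the integral being taken with respect to the restriction of $m$ to $\AL$. The only disintegrable probability extending $\pi$ is $\Pd(A)=\int\sigma_i(A)\,\pi(\mathrm{d}H_i)$.

An extension $Q\in\cP$ is {\it fully disintegrable} if $Q(\cdot|B)$ is disintegrable for every non-empty $B\in\AL$. Let $\Qfd$ be the set of these extensions and $\lQ$ its pointwise infimum. We keep the notation (\ref{eq:J}).

\begin{theorem}
\label{th:fd}
Let $F|K\in\A\times\A^0$ with $K\not\subseteq F$. The value $\lQ(F|K)$ is attained in $\Qfd$, and:
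\begin{itemize}
\item[(i)] if $\Pd(K)>0$, then $\lQ(F|K)=\Pd(F|K)$;
\item[(ii)] if $\Pd(K)=0$, then $\lQ(F|K)=\inf_{i\in J}r_i$ when $\inf_{i\in J}\sigma_i(K)>0$, and $\lQ(F|K)=0$ otherwise.
\end{itemize}
\end{theorem}

For $K\in\AL$ this agrees with \cite[Theorem~6(i)]{pv}. For $K\notin\AL$, part (ii) of that theorem proposes a minimum of two ratios like the one in Corollary~\ref{cor:pv}, computed conditionally on a set $A\in\AL$ with $K\subseteq A$ and $\lQ(K|A)>0$. That expression can fail, because the triangle of Remark~\ref{rem:gap} can now occur.

\begin{example}
Take all subsets of $\Omega=\{0,1,2,3\}\times\{1,2,3\}$, with cells $H_i=\{i\}\times\{1,2,3\}$ and $\pi(H_0)=1$. Let $\sigma_0$ be arbitrary, and let $\sigma_1,\sigma_2,\sigma_3$ have masses $(0.1,0.1,0.8)$, $(0.2,0.4,0.4)$, $(0.5,0.5,0)$ on their cells. Put
$$
F=\{0,1,2,3\}\times\{1\},\qquad K=\{1,2,3\}\times\{1,2\},\qquad A=H_0^c.
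$$
Here $\Qfd=\cP$ by (\ref{eq:total}), and $Q(\cdot|A)$ can be any mixture of $\sigma_1,\sigma_2,\sigma_3$ by Lemma~\ref{lem:list} below. So the pairs $(Q(F\cap K|A),Q(F^c\cap K|A))$ fill the triangle, and $\lQ(K|A)=0.2$. The expression in \cite[Theorem~6(ii)]{pv} equals $1/2$, but $\lQ(F|K)=r_2=1/3$.
\end{example}

\appendix
\section{Proofs for Section~3}
\label{app:main}
Call a finite list $(m_0,\dots,m_n)$ of probabilities on $\A$ {\it admissible} if $m_0=\pi$ on $\AL$, and $m_k(\cdot|H_i)=\sigma_i$ whenever $m_k$ is the first member to charge the cell $H_i$.

\begin{lemma}
\label{lem:list}
For every admissible list there is $Q\in\cP$ such that $Q(\cdot|K)=m_k(\cdot|K)$ whenever $m_k$ is the first member to charge $K$.
\end{lemma}
\begin{proof}
Continue the list with all the $\sigma_i$ and then all the $\delta_\omega$, each family being well-ordered. Every $K\in\A^0$ is now charged by a first member $m$; set $Q(\cdot|K)=m(\cdot|K)$. Conditions (C1) and (C2) are clear. For (C3), let $m$ be the first member to charge $H$. If $m(A\cap H)=0$, both sides vanish. Otherwise $m$ is also the first to charge $A\cap H$, and (C3) is the product rule for $m$. Finally, $Q(\cdot|\Omega)=m_0$, and the first member to charge $H_i$ is either some $m_k$ or $\sigma_i$. Hence $Q\in\cP$.
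\end{proof}

It follows that a probability $P$ on $\A$ belongs to $\Pj$ if and only if
\begin{equation}
\label{eq:joint}
P=\pi\mbox{ on }\AL,\qquad P(A\cap H_i)=\pi(H_i)\,\sigma_i(A)\quad(A\in\A,\ i\in I).
\end{equation}
Indeed, (\ref{eq:joint}) is necessary by (C3), and it says that the list $(P)$ is admissible.

\begin{proof}[Proof of Theorem~\ref{th:joint}]
Put $\ell=\sup_\cT\ell_\cT$. By (\ref{eq:joint}), every $P\in\Pj$ satisfies $P(A)=\sum_{B\in\cT}P(A\cap B)\ge\ell_\cT(A)$, so $P\ge\ell$. It remains to find, for given $A_1\subseteq A_2$, some $P\in\Pj$ with $P(A_k)\le\ell(A_k)$ for $k=1,2$.

For each non-empty $B\in\AL$ choose a probability $m_B$ with $m_B(B)=1$, as follows. If $B=H_i$, take $\sigma_i$. Otherwise take $\delta_\omega$, where $\omega\in B$ lies in as few of the sets $A_1,A_2$ as possible; since these are nested, $\omega\in A_k$ exactly when $B\subseteq A_k$. The mixture
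$$
P_\cT=\sum_{B\in\cT}\pi(B)\,m_B
$$
thus satisfies $P_\cT(A_k)=\ell_\cT(A_k)\le\ell(A_k)$ for $k=1,2$.

Direct the partitions by refinement and let $P$ be a cluster point of $(P_\cT)$. Then $P(A_k)\le\ell(A_k)$. Each $C\in\AL$ is eventually a union of blocks, and then $P_\cT(C)=\pi(C)$. Each cell $H_i$ is eventually a block, and then $P_\cT(A\cap H_i)=\pi(H_i)\sigma_i(A)$. So $P$ satisfies (\ref{eq:joint}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Write $E=F\cap K$ and $G=F^c\cap K$.

{\it (i)} Let $a=\lPj(E)$ and $b=\uPj(G)$. Theorem~\ref{th:joint}, applied to $E\subseteq G^c$, gives $P\in\Pj$ with
\begin{equation}
\label{eq:corner}
P(E)=a,\qquad P(G)=b.
\end{equation}
In particular $a+b=P(K)>0$. For any $Q\in\cP$ we have $x=Q(E|\Omega)\ge a$, $y=Q(G|\Omega)\le b$ and $x+y>0$. Hence $Q(F|K)=x/(x+y)\ge a/(a+b)$, with equality when $Q(\cdot|\Omega)=P$.

{\it (ii)} By Theorem~\ref{th:joint}, some $P\in\Pj$ has $P(K)=0$. Pick $\omega_i\in G\cap H_i$ for each $i\in J$.

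Suppose $J$ is infinite. Let $\mu$ be a cluster point of $(\delta_{\omega_{i_n}})$, for a sequence of distinct $i_n\in J$. Then $\mu(G)=1$ and $\mu$ charges no cell. So the list $(P,\mu)$ is admissible, and Lemma~\ref{lem:list} gives $Q\in\cP$ with $Q(F|K)=\mu(F|K)=0$.

Suppose $J$ is finite, and let $r_h=\min_{i\in J}r_i$ with $h\in J$. The list $(P,\sigma_h,\delta_{\omega_h})$ is admissible, since its last two members charge no cell other than $H_h$. The first member to charge $K$ is $\sigma_h$ if $\sigma_h(K)>0$, and $\delta_{\omega_h}$ otherwise. In both cases Lemma~\ref{lem:list} gives $Q(F|K)=r_h$.

Conversely, let $Q\in\cP$ be arbitrary. Split $K$ into the non-empty events $K\cap H_i$, $i\in J$, and a remainder $R\subseteq F$. We have $Q(F|K\cap H_i)\ge r_i$: equality holds by (C3) if $\sigma_i(K)>0$, and $r_i=0$ otherwise. Also $Q(F|R)=1$ if $R\neq\emptyset$. By (\ref{eq:total}), $Q(F|K)\ge r_h$.
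\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pv}]
By (\ref{eq:corner}), $\Lj(F,K)=a$ and $\Uj(F^c,K)=b$, so both ratios equal $a/(a+b)$. For the second assertion, note that $J=I_2\cup I_3$ is non-empty, and that $r_i=0$ if $i\in I_3$ or $\sigma_i(K)=0$.
\end{proof}

\section{Proofs for Section~4}
\label{app:fd}
An $\AL$-continuous $X$ oscillates by at most $\epsilon$ on each block of a suitable finite partition in $\AL$: take the differences $B_k\setminus B_{k+1}$, where $(X\ge(k+1)\epsilon/2)\subseteq B_k\subseteq(X\ge k\epsilon/2)$. Hence $\int X\,\mathrm{d}m$ is continuous in $m$, and the disintegrable probabilities form a closed set. This set contains $\Pd$ and every $\sigma_i$. Since $\sigma_i(A\cap B)=\mathbf{1}_B(H_i)\sigma_i(A)$ for $B\in\AL$, it is stable under conditioning on charged members of $\AL$, and conditioning on a charged cell $H_i$ yields $\sigma_i$.

\begin{proof}[Proof of Theorem~\ref{th:fd}]
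Define $E$, $G$ and $\omega_i$ as in \ref{app:main}, and put $c=\inf_{i\in J}\sigma_i(K)$ and $r=\inf_{i\in J}r_i$. Choose $i_n\in J$ with $r_{i_n}\to r$ if $c>0$, and with $\sigma_{i_n}(K)\to0$ if $c=0$. Let $(m,\mu)$ be a cluster point of the pairs $(\sigma_{i_n},\delta_{\omega_{i_n}})$. Then $m$ is disintegrable, $\mu(G)=1$, and $\mu=m$ on $\AL$. So the list $(\Pd,m,\mu)$ is admissible. In its continuation from Lemma~\ref{lem:list}, each non-empty $B\in\AL$ is first charged by $\Pd$, $m$ or some $\sigma_i$. The resulting $Q$ therefore belongs to $\Qfd$.

Every member of $\Qfd$ has joint probability $\Pd$, which proves {\it (i)}. Let $\Pd(K)=0$. If $c=0$, then $m(K)=0$ and $Q(F|K)=\mu(F|K)=0$. If $c>0$, then $m(K)\ge c$ and $Q(F|K)=m(F|K)=r$.

It remains to bound an arbitrary $Q\in\Qfd$ from below when $c>0$. Given $0<\epsilon<c$, take a finite partition in $\AL$ on whose blocks $\sigma_i(E)$ and $\sigma_i(K)$ oscillate by at most $\epsilon$. Let $B$ be the union of the blocks that meet $G$. Every cell $H_i\subseteq B$ shares a block with a cell indexed in $J$, so
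$$
\sigma_i(K)\ge c-\epsilon,\qquad \sigma_i(E)\ge r\,\sigma_i(K)-2\epsilon.
$$
Integrating with respect to $Q(\cdot|B)$ and using (C3), we obtain $Q(F|K\cap B)\ge r-2\epsilon/(c-\epsilon)$. Since $K\setminus B\subseteq F$, (\ref{eq:total}) gives $Q(F|K)\ge Q(F|K\cap B)$. Letting $\epsilon\to0$ completes the proof.
\end{proof}

\end{document}
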